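\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\DD{\mathbb D}
\def\la{\langle}
\def\ra{\rangle}
\def\re{\operatorname{Re}}
\def\Ric{\operatorname{Ric}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}

\title[Positive curvature of the Bergman metric]
{Positive curvature of the Bergman metric on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} It is shown that, in all large dimensions, the
Bergman metric of a bounded strongly convex domain may have positive
definite Ricci curvature at a point. Moreover, within the class of
convex domains in $\CC^n$, the classical upper bound $n+1$ for the
Ricci curvature has the right order, and the bound $2$ for the
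holomorphic sectional curvature is asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $D\subset\CC^n$ be a domain which is biholomorphic to a bounded
one, and let $K_D(z)$ be its Bergman kernel on the diagonal. The
Bergman metric of $D$ has the coefficients
$g_{j\bar k}=\partial_j\bar\partial_k\log K_D.$ Its Ricci curvature
in a direction $X\ne0$ is
$$\Ric_D(z;X)=-\frac{\sum_{j,k}\partial_j\bar\partial_k
\log\det g(z)\,X_j\overline X_k}
{\sum_{j,k}g_{j\bar k}(z)X_j\overline X_k}.$$
We write $R_D(z;X)$ for the holomorphic sectional curvature,
normalized so that $R_D=\Ric_D$ if $n=1.$ One always has
(cf. \cite{Kob})
\begin{equation}\label{kob}
R_D<2,\qquad \Ric_D<n+1.
\end{equation}

In the basic examples the curvatures are much smaller. For homogeneous
domains $\Ric_D=-1.$ Both curvatures are negative near the boundary of
a smooth strongly pseudoconvex domain \cite{Kle}, and everywhere on
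small smooth perturbations of the ball \cite{GK}. On Thullen domains
$R_D$ is negatively pinched \cite{AS}. On the other hand, the
curvature of an annulus may be positive \cite{Leb}, and the bound $2$
is sharp for multiply connected planar domains \cite{Din,Zwo}.

This leads to the question whether convexity forces the Ricci
curvature, or at least the scalar curvature, to be negative. If not,
does it give an upper bound essentially better than (\ref{kob})? For
$n=1$ the curvature of a convex domain is $-1,$ by the Riemann mapping
theorem. In higher dimensions the curvature tensor of a bounded convex
domain is bounded (see \cite{Yeu,KZ}), and $\log K_D$ is a convex
function \cite{Xio}. D'Atri \cite{DA} found homogeneous domains on
which $R_D$ takes positive values. They have convex realizations as
Siegel domains, but their Ricci curvature is $-1.$ As far as we know,
no convex domain was known for which $\Ric_D$ is positive even in a
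single direction. We shall answer both questions in the negative.
\smallskip

{\bf (A)} The source of our examples is a fact about weighted kernels
in the unit disc $\DD.$ For a bounded real function $\varphi$ denote
by $K_\varphi(z,w)$ the reproducing kernel of the space of holomorphic
functions in $L^2(\DD,e^{-\varphi}).$ Set
$K_\varphi(z)=K_\varphi(z,z)$ and
$$L(\varphi)=\log K_\varphi(0),\qquad
a(\varphi)=\frac{\partial^2\log K_\varphi}{\partial z\partial\bar z}(0)>0.$$
Let $\mathcal W$ be the space of even real functions in
$C^\infty(\overline\DD).$ We call $\varphi\in\mathcal W$ {\it strongly
convex} if its real Hessian is positive definite on $\overline\DD.$

For radial weights $L(\varphi)=-\log\int_\DD e^{-\varphi},$ which is
concave in $\varphi.$ Concavity fails for general convex weights.

\begin{proposition}\label{conc} There are
$\varphi,\psi\in\mathcal W$ such that $\varphi$ is strongly convex and
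$$\frac{d^2}{dt^2}L(\varphi+t\psi)\Big|_{t=0}>0.$$
\end{proposition}

The proof exploits a zero of $K_\varphi(\cdot,0).$ That Bergman
kernels of convex domains may have zeros was discovered by Boas, Fu
and Straube \cite{BFS}.
\smallskip

{\bf (B)} Proposition \ref{conc} allows us to imitate the
Fubini--Study metric inside a convex domain. Denote by $\mathcal C_n$
the class of bounded strongly convex domains in $\CC^n$ with
real-analytic boundaries.

\begin{theorem}\label{hsc} Let $k\in\mathbb N$ and $\eps>0.$ For every
sufficiently large $n$ there are $G\in\mathcal C_n,$ $z\in G,$ and a
$k$-dimensional complex subspace $V\subset\CC^n$ such that
$$R_G(z;X)>2-\eps,\quad X\in V\setminus\{0\}.$$
\end{theorem}

{\bf (C)} Our main result concerns the Ricci curvature.

\begin{theorem}\label{ric} There is an absolute constant $c>0$ with
the following property. For any $A>0$ and every sufficiently large $n$
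there are $G\in\mathcal C_n$ and $z\in G$ such that
$$\Ric_G(z;X)>A\quad\text{for all }X\in\CC^n\setminus\{0\},$$
and $\Ric_G(z;X)>cn$ for all $X\ne0$ in a complex subspace of
dimension greater than $A.$
\end{theorem}

In particular, the scalar curvature of $G$ at $z$ exceeds $An.$
Together with (\ref{kob}), the two theorems give the following.

\begin{corollary} Let the suprema below be taken over all bounded
convex domains $G\subset\CC^n$ and all $z\in G.$ Then
$$\lim_{n\to\infty}\sup\max_X R_G(z;X)=2,\qquad
\lim_{n\to\infty}\sup\min_X\Ric_G(z;X)=\infty,$$
and, for all large $n,$
$$cn\le\sup\max_X\Ric_G(z;X)\le n+1.$$
\end{corollary}

Both theorems are obtained from the same model domains. Their Bergman
kernels are Laplace integrals in which the dimension is the large
parameter. Proposition \ref{conc} is used to make the exponent attain
its maximum at several isolated points. Positive curvature appears
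where the contributions of these points compete. This mechanism is
familiar from first order phase transitions in mean field models
(cf. \cite{Ell}).

\section{Proofs}

We begin with some standard facts (cf. \cite{JP}). The Toeplitz
operator with symbol $e^{-\varphi}$ on the Bergman space of $\DD$ is
invertible, and $K_\varphi(z,w)$ is the kernel of its inverse. Hence
$K_\varphi$ and its derivatives depend real-analytically on
$\varphi\in L^\infty(\DD).$ Comparing the norms, we get
\begin{equation}\label{lip}
|L(\varphi)-L(\tilde\varphi)|\le\|\varphi-\tilde\varphi\|_\infty,
\end{equation}
and, by the Cauchy estimates, each derivative of
$K_\varphi(z)/K_\varphi(0)$ at $0$ is $O(e^{2\|\varphi\|_\infty}).$ If
$\varphi$ is even, then so are $K_\varphi(z)$ and $K_\varphi(z,0).$
Further,
\begin{equation}\label{ext}
e^{-L(\varphi)}=m_0(\varphi),\qquad
a(\varphi)=m_0(\varphi)/m_1(\varphi),
\end{equation}
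where $m_0(\varphi)$ and $m_1(\varphi)$ are the minima of
$\int_\DD|f|^2e^{-\varphi}$ over holomorphic $f$ with $f(0)=1$ and
with $f(0)=0,$ $f'(0)=1,$ respectively.

We shall also use Ramadanov's theorem \cite{Ram}: if domains $D_\mu$
increase to $D,$ then $K_{D_\mu}(z,w)\to K_D(z,w)$ locally uniformly,
and hence with all derivatives. The same holds, with the same proof,
in the presence of a fixed positive continuous weight.

\begin{proof}[Proof of Proposition \ref{conc}]
{\it Step 1.} We first find a weight whose kernel has a zero. By the
Paley--Wiener theorem, the entire functions in
$L^2(\CC,e^{-2|\re z|})$ are the functions $\int_{-1}^1h(t)e^{tz}dt$
for which the squared norm $2\pi\int_{-1}^1|h(t)|^2(1-t^2)^{-1}dt$ is
finite. So the reproducing kernel of this space at $(iy,0)$ equals
$$\frac1{2\pi}\int_{-1}^1(1-t^2)e^{ity}dt=
\frac{2(\sin y-y\cos y)}{\pi y^3},$$
which has simple zeros. Exhaust $\CC$ by discs and rescale. By the
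theorems of Ramadanov and Hurwitz, the kernel $K_{R|\re z|}(\cdot,0)$
has a simple zero in $\DD$ if $R$ is large. The function $R|\re z|$ is
a uniform limit of the functions $R\sqrt{(\re z)^2+\delta}+\delta|z|^2.$
Therefore, there is a strongly convex $\varphi\in\mathcal W$ such that
$F=K_\varphi(\cdot,0)$ has a simple zero $z_0\in\DD\setminus\{0\}.$
After adding a constant to $\varphi$ we have
$F(0)=\int|F|^2e^{-\varphi}=1.$

{\it Step 2.} We may assume in addition that
\begin{equation}\label{beta}
\int_\DD z^4\,\frac{\overline F}{F}\,e^{-\varphi}\neq0.
\end{equation}
Indeed, suppose that this integral vanishes. Use $u=F(z)=re^{i\theta}$
as a coordinate near $z_0.$ For a small $r_0>0$ choose a real function
$h\in C_0^\infty(0,r_0)$ with $\int h(r)r^5dr=0$ and $\int h(r)r\,dr=1.$
Define $\eta$ near $z_0$ by
$$\eta\,dA(z)=h(r)\cos2\theta\,dA(u),$$
where $dA$ is the area element. Extend $\eta$ to an even function
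supported near $\pm z_0.$ Integration in polar coordinates near $z_0$
gives
$$\int u^j\,\overline u\,\eta\,dA(z)=0\quad(j\ge0),\qquad
\int u^j\,\frac{\overline u}u\,\eta\,dA(z)=
\begin{cases}\pi,&j=0,\\0,&j\ge1.\end{cases}$$
Since $F$ is even, it follows that $\int_\DD f\overline F\eta=0$ for
every holomorphic $f,$ while
$\int_\DD z^4(\overline F/F)\eta=2\pi z_0^4\neq0.$ Replace
$e^{-\varphi}$ by $e^{-\varphi}+\delta\eta$ with a small $\delta>0.$
The new $\varphi$ is strongly convex, the same function $F$ reproduces
the value at $0,$ and (\ref{beta}) holds.

{\it Step 3.} By (\ref{beta}), there is a constant multiple $f$ of
$z^2$ with
$$\int|f|^2e^{-\varphi}=1,\qquad
\beta:=\int f^2\,\frac{\overline F}F\,e^{-\varphi}>0.$$
Note that $\int f\overline Fe^{-\varphi}=f(0)=0.$ If
$\psi\in\mathcal W$ and $\int\psi|F|^2e^{-\varphi}=0,$ then
(\ref{ext}) implies
$$e^{-L(\varphi+t\psi)}\le\int|F+tf|^2e^{-\varphi-t\psi}
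=1+Q(\psi)t^2+O(t^3),$$
with equality for $t=0,$ where
$$Q(\psi)=1-2\re\int\psi f\overline Fe^{-\varphi}
+\frac12\int\psi^2|F|^2e^{-\varphi}.$$
So it suffices to find such a $\psi$ with $Q(\psi)<0.$ The functional
$Q$ is continuous on $L^2(\DD,|F|^2e^{-\varphi}).$ The function
$\psi_0=2\re(f/F)$ belongs to this space, is even, has mean value
zero, and satisfies
$$Q(\psi_0)=1-2(1+\beta)+(1+\beta)=-\beta<0.$$
It remains to approximate $\psi_0$ by functions from $\mathcal W$ with
mean value zero.
\end{proof}

Next we choose the weights which will define the model domains. For an
even number $k$ let $\Sigma_k$ be the set of all
$\sigma\in\{-1,1\}^k$ with $\sigma_1+\dots+\sigma_k=0.$ Let
$e_0,\dots,e_k$ be the standard basis of $\RR^{k+1}.$ For
$\lambda\in\RR_+^{k+1}=[0,\infty)^{k+1}$ put
$\lambda'=\lambda_1+\dots+\lambda_k$ and $|\lambda|=\lambda_0+\lambda'.$
It is essential that the data in the next lemma do not depend on $k.$

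\begin{lemma}\label{weights} There are strongly convex functions
$\varphi_0,\varphi_1,\varphi_{-1},\vartheta_0,\vartheta_1\in\mathcal W$
vanishing at $0,$ and numbers $M\in\mathbb N,$ $\xi_0,\xi_1>0,$
$C_0\in\RR,$ $v_0>v_1>0$ with the following properties.

(i) The numbers
$$b_1=1-\frac{a(\varphi_1)+a(\varphi_{-1})}{2a(\varphi_0)},\qquad
b_2=1-\frac{a(\vartheta_1)}{a(\vartheta_0)}$$
are positive.

(ii) For any even $k$ set
$\varphi_{\sigma,\lambda}=\lambda_0\varphi_0+\sum_{l=1}^k\lambda_l\varphi_{\sigma_l},$
$\vartheta_\lambda=\lambda_0\vartheta_0+\lambda'\vartheta_1,$ and
$$P(\lambda)=\frac1{\#\Sigma_k}\sum_{\sigma\in\Sigma_k}
L(\varphi_{\sigma,\lambda})+ML(\vartheta_\lambda)
-\xi_0\lambda_0-\xi_1\lambda'-C_0.$$
Then $P$ vanishes at $e_0,\dots,e_k$ and is negative elsewhere on
$\RR_+^{k+1}.$ For some $c_0>0$ one has $P(\lambda)\le-c_0|\lambda|$
if $|\lambda|$ is large, and
$$P(\lambda)\le-c_0\big((|\lambda|-1)^2+|\lambda|-\lambda_l\big)
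\quad\text{near }e_l,\quad 0\le l\le k.$$
The second derivative of $s\mapsto P(se_l)$ at $s=1$ equals $-1/v_0$
if $l=0$ and $-1/v_1$ if $l\ge1.$
\end{lemma}

\begin{proof} Adding a constant to a weight adds the same constant to
$L$ and does not change $a.$ So all the functions chosen below may be
normalized to vanish at $0.$ Take $\varphi,\psi$ from Proposition
\ref{conc} and let $\vartheta=|z|^2+|z|^4.$

{\it Step 1: the choice of $M.$} The function $s\mapsto L(s\varphi)$
is smooth and Lipschitz, while
$s\mapsto L(s\vartheta)=-\log\int e^{-s\vartheta}$ has negative second
derivative. Hence we may fix $M$ so large that
$H(s)=L(s\varphi)+ML(s\vartheta)$ satisfies
\begin{equation}\label{H}
H(s)-H(1)-(s-1)H'(1)\le-\min\{(s-1)^2,|s-1|\},\quad s\ge0.
\end{equation}
In particular, $H''(1)\le-2.$ Since $\varphi,\vartheta\ge0,$ we also
have $H'(1)>0.$

{\it Step 2: two auxiliary perturbations.} We claim that there are
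$\chi,\tilde\chi\in\mathcal W$ such that $a(\varphi+\eps\chi)$ and
$a(\vartheta+\eps\tilde\chi)$ have negative derivatives at $\eps=0,$
and such that the function
$$J(s)=\frac{\partial}{\partial\eps}\Big|_{\eps=0}
\Big(L\big(s(\varphi+\eps\chi)\big)
+ML\big(s(\vartheta+\eps\tilde\chi)\big)\Big)$$
satisfies
\begin{equation}\label{J}
J(1)=J'(1),\qquad J''(1)<0.
\end{equation}
Let $F_0$ and $F_1$ be the minimizers for $m_0(\varphi)$ and
$m_1(\varphi),$ divided by their norms. By (\ref{ext}), the derivative
of $\log a(\varphi+\eps\chi)$ at $0$ equals
$\int\chi(|F_1|^2-|F_0|^2)e^{-\varphi}.$ It is negative if $\chi$ is,
up to an additive constant, a non-negative bump function with small
support around $0.$ Fix such a $\chi.$

We look for a radial $\tilde\chi.$ Let $E_s$ denote the mean value
with respect to the probability measure on $\DD$ proportional to
$e^{-s\vartheta},$ and let $\Cov$ be the covariance for $s=1.$ The
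contribution of $\tilde\chi$ to $J(s)$ is $MsE_s\tilde\chi.$ Its
contributions to $J(1)-J'(1)$ and to $J''(1)$ are therefore
$$M\Cov(\tilde\chi,\vartheta)\quad\text{and}\quad
M\Cov\big(\tilde\chi,(\vartheta-E_1\vartheta)^2-2\vartheta\big).$$
The derivative of $1/a(\vartheta+\eps\tilde\chi)$ at $0$ is
$-\Cov(\tilde\chi,|z|^2).$ The functions
$1,|z|^2,\vartheta,\vartheta^2$ are linearly independent, so these
three numbers can be prescribed arbitrarily. The claim follows.

{\it Step 3: the weights.} Let $\tau>0$ be small and $\eps=\tau^{3/2}.$
Put
$$H_\tau(s)=\frac12\sum_{\pm}L\big(s(\varphi\pm\tau\psi+\eps\chi)\big)
+ML\big(s(\vartheta+\eps\tilde\chi)\big).$$
The terms linear in $\tau\psi$ cancel, so $H_\tau=H+\eps J+O(\tau^2)$
in $C^3[0,2].$ Let $C_0=H(1)-H'(1).$ By (\ref{J}) and $H''(1)\ne0,$
there is $s_*=1+O(\tau^2)$ with $H_\tau(s_*)-s_*H_\tau'(s_*)=C_0.$ Set
\begin{gather*}
\varphi_0=\varphi,\quad
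\varphi_{\pm1}=s_*(\varphi\pm\tau\psi+\eps\chi),\quad
\vartheta_0=\vartheta,\quad
\vartheta_1=s_*(\vartheta+\eps\tilde\chi),\\
\xi_0=H'(1),\quad \xi_1=s_*H_\tau'(s_*),\quad
v_0=\frac{-1}{H''(1)},\quad v_1=\frac{-1}{s_*^2H_\tau''(s_*)}.
\end{gather*}
For small $\tau$ these functions are strongly convex and $\xi_1>0.$
Since $\tau^2=o(\eps),$ Step 2 gives (i) and $v_0>v_1>0.$

{\it Step 4: proof of (ii).} The constants in this step do not depend
on $k$ or $\tau.$ Write
$$(\lambda_0,s_*\lambda_1,\dots,s_*\lambda_k)=s(p_0,\dots,p_k),
\qquad p_l\ge0,\quad\sum p_l=1,$$
and denote the value of $P$ at this point by $\widetilde P(s,p).$ Put
$s_0=1$ and $s_l=s_*$ for $l\ge1.$ Then $\widetilde P(\cdot,e_l)$ is
$H$ (if $l=0$) or $H_\tau$ (if $l\ge1$) minus its tangent at $s_l.$
This shows that $P(e_l)=0$ and gives the stated second derivatives.

Fix a small $\delta>0$ such that $H''\le-1$ for $|s-1|\le\delta.$ For
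such $s$ and small $\tau$ we have $\widetilde P(s,e_l)\le-(s-s_l)^2/4.$
By Proposition \ref{conc}, after shrinking $\delta$ we find
$c_1,C_1>0$ such that, for $|s-1|\le\delta,$ the functions
$$L\big(s(\varphi+t\psi+y\chi)\big)-c_1t^2+C_1y^2,\qquad
ML\big(s(\vartheta+y\tilde\chi)\big)+C_1y^2$$
are convex in $(t,y)\in[-\delta,\delta]^2.$ Apply Jensen's inequality
to the point $(0,0)$ with weight $p_0$ and the points
$(\tau\sigma_l,\eps)$ with weights $p_l,$ $l\ge1.$ Let
$S=\sum_{l\ge1}p_l(1-p_l).$ The variance of $y$ is
$\eps^2p_0(1-p_0)\le\eps^2S.$ The variance of $t$ is
$\tau^2\big(1-p_0-(\sum_{l\ge1}p_l\sigma_l)^2\big).$ Its average over
$\Sigma_k$ is at least $\tau^2S,$ because $\sigma_l\sigma_\mu$ has
negative average for $l\neq\mu.$ Hence, for $|s-1|\le\delta$ and small
$\tau,$
\begin{align*}
\widetilde P(s,p)&\le\sum_{l=0}^kp_l\widetilde P(s,e_l)
-(c_1\tau^2-2C_1\eps^2)S\\
&\le-\frac14\sum_{l=0}^kp_l(s-s_l)^2-\frac{c_1\tau^2}2S.
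\end{align*}
Note that $S\ge p_l(1-p_l)$ for every $l,$ including $l=0.$

If $|s-1|\ge\delta,$ then (\ref{lip}) shows that $\widetilde P(s,p)$
differs from the left-hand side of (\ref{H}) by $O(\tau s).$ So
$\widetilde P(s,p)\le-c_2(1+s)$ with some $c_2>0,$ provided that $\tau$
is small. These two estimates imply the remaining assertions of (ii).
\end{proof}

From now on the data of Lemma \ref{weights} are fixed.
\smallskip

\noindent{\bf The model domains.} Fix an even $k.$ Any large $n$ can be
written as $n=k+1+m,$ where $m=(M+1)N+r,$ the number $N$ is a multiple
of $\#\Sigma_k,$ and $0\le r<(M+1)\#\Sigma_k.$ Since $r$ takes
finitely many values, we may regard it as fixed and let $N\to\infty.$

Let $\phi_{1,\lambda},\dots,\phi_{m,\lambda}$ be the list consisting
of $N/\#\Sigma_k$ copies of each $\varphi_{\sigma,\lambda}$ and of
$MN+r$ copies of $\vartheta_\lambda.$ Define
$$D=\Big\{(x,y)\in\CC^{k+1}\times\DD^m:\
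2\re x_l>\sum_{j=1}^m\phi_{j,e_l}(y_j),\quad 0\le l\le k\Big\}.$$
This is a convex domain contained in a product of half-planes and
discs. Every convex domain is an increasing union of domains from
$\mathcal C_n.$ By Ramadanov's theorem, it is therefore enough to
prove the inequalities of Theorems \ref{hsc} and \ref{ric} for $D.$

By the Paley--Wiener theorem, the square integrable holomorphic
functions on $D$ are the functions
$\int_{\RR_+^{k+1}}h(\lambda,y)e^{-\lambda\cdot x}d\lambda$ with $h$
holomorphic in $y$ and with finite squared norm
$$\pi^{k+1}\int_{\RR_+^{k+1}}\int_{\DD^m}|h(\lambda,y)|^2
e^{-\sum_j\phi_{j,\lambda}(y_j)}dV(y)\,
\frac{d\lambda}{\lambda_0\cdots\lambda_k}.$$
This leads to the usual formula (cf. \cite{Has})
\begin{equation}\label{kernel}
K_D(x,y)=\frac1{\pi^{k+1}}\int_{\RR_+^{k+1}}\lambda_0\cdots\lambda_k\,
e^{-2\lambda\cdot\re x}\prod_{j=1}^mK_{\phi_{j,\lambda}}(y_j)\,d\lambda.
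\end{equation}

For $0\le T\le2\log N$ consider the point $z_T=(x^T,0)\in D,$ where
$2x^T_0=N\xi_0$ and $2x^T_l=N\xi_1+T$ for $l\ge1.$ Let $\nu$ be the
probability measure on $\RR_+^{k+1}$ whose density is proportional to
$$\lambda_0\cdots\lambda_k\,
\exp\big(NP(\lambda)-T\lambda'+rL(\vartheta_\lambda)\big),$$
and let $\la\cdot\ra$ denote integration against $\nu.$ Then
(\ref{kernel}) becomes
\begin{equation}\label{mean}
\frac{K_D(x^T+x,y)}{K_D(z_T)}=\Big\la e^{-2\lambda\cdot\re x}
\prod_{j=1}^m\frac{K_{\phi_{j,\lambda}}(y_j)}{K_{\phi_{j,\lambda}}(0)}\Big\ra.
\end{equation}

We describe $\nu$ by Laplace's method. Let $Q_0,\dots,Q_k$ be small
fixed neighborhoods of $e_0,\dots,e_k$ in $\RR_+^{k+1}.$ By Lemma
\ref{weights}, the complement of their union contributes an
exponentially small amount to $\la f\ra$ whenever
$|f|\le Ce^{C\sqrt N(1+|\lambda|)}.$ All the integrands below satisfy
such a bound, so this complement will be neglected. On $Q_l$ we use
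the coordinates
$$U=\sqrt N(|\lambda|-1),\qquad
\Lambda=(\Lambda_\mu)_{\mu\ne l}=(N\lambda_\mu)_{\mu\ne l}.$$
Put $v_l=v_1$ for $l\ge1.$ By Lemma \ref{weights} and Taylor's
formula, on $Q_l$ we have $NP\le-c_0(U^2+|\Lambda|)$ and
$$NP=-\frac{U^2}{2v_l}-d_l\cdot\Lambda
+\frac{\kappa_lU^3+U\,d_l'\cdot\Lambda}{\sqrt N}
+O\Big(\frac{U^4+|\Lambda|^2}N\Big).$$
Here $\kappa_l$ is a constant, and $d_l,d_l'$ are constant vectors,
$d_l$ having positive entries. The number $\kappa_0=H'''(1)/6$ does
not depend on $k.$ Moreover, $T\lambda'=T|\Lambda|/N$ on $Q_0,$ and
$T\lambda'=T+T(U/\sqrt N-\Lambda_0/N)$ on the other $Q_l.$

Thus, up to a common factor, the density of $\nu$ in these coordinates
is $\rho_{0,N}$ on $Q_0$ and $e^{-T}\rho_{l,N}$ on $Q_l,$ $l\ge1,$
where $\rho_{l,N}=O(e^{-c_3(U^2+|\Lambda|)})$ for some $c_3>0,$ and
\begin{equation}\label{lim}
\rho_{l,N}\to\rho_l=\gamma_l\,e^{-U^2/(2v_l)}\,e^{-d_l\cdot\Lambda}
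\prod_{\mu\ne l}\Lambda_\mu,\qquad\gamma_l>0.
\end{equation}
On $Q_0$ we get, more precisely, with an affine function $\alpha,$
\begin{equation}\label{fine}
\rho_{0,N}=\rho_0\Big(1+\frac{\kappa_0U^3+U\alpha(\Lambda)}{\sqrt N}\Big)
+O\Big(\frac{\log N}Ne^{-c_3(U^2+|\Lambda|)}\Big).
\end{equation}
The measure $\nu$ is symmetric in $\lambda_1,\dots,\lambda_k.$ Hence
there is a constant $\Gamma>0$ such that
\begin{equation}\label{ratio}
\nu(Q_l)/\nu(Q_0)=(\Gamma+o(1))e^{-T},\quad 1\le l\le k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hsc}] We may assume that $k$ is
even. Take $T=0.$ By (\ref{lim}) and (\ref{ratio}),
$$\la e^{t_1\lambda_1+\dots+t_k\lambda_k}\ra\to
\frac{1+\Gamma(e^{t_1}+\dots+e^{t_k})}{1+k\Gamma}$$
uniformly for complex $t$ near $0,$ and hence with all derivatives.
Let $V=\{x_0=0,\ y=0\}.$ By (\ref{mean}), the metrics induced on
$z_T+V$ converge smoothly near $z_T$ to the metric with potential
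$\log(1+\sum|w_l|^2),$ where $w_l=\sqrt\Gamma e^{-x_l}.$ This is the
Fubini--Study metric, whose holomorphic sectional curvature is $2.$ By
the Gauss equation, the holomorphic sectional curvature of a complex
submanifold does not exceed that of the ambient manifold. The theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ric}] Take $T=\log(\Gamma kN),$ so
that
$$\nu(Q_l)=(1+o(1))p,\quad 1\le l\le k,\qquad\text{where }p=\frac1{kN}.$$
Below, $k$ is fixed while $N\to\infty,$ and the constants $C_2,C_3,C_4$
do not depend on $k.$ Put $a_j(\lambda)=a(\phi_{j,\lambda})$ and
$a_{jl}=a_j(e_l).$ The $a_j$ belong to a finite set of functions which
does not depend on $N.$ Let $b=b_1+Mb_2.$ The definition of $\Sigma_k$
gives
\begin{equation}\label{sums}
\sum_{l=1}^k\Big(1-\frac{a_{jl}}{a_{j0}}\Big)\ge k\min\{b_1,b_2\},
\qquad
\frac1N\sum_{j=1}^m\Big(1-\frac{a_{jl}}{a_{j0}}\Big)\to b
\end{equation}
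for each $j$ and for each $l\ge1,$ respectively.

The kernel $K_D$ is even in each $y_j.$ So, at the points with $y=0,$
both the metric and the Ricci form split into a block in the
$x$-variables and a diagonal block in the $y$-variables. It suffices
to treat these blocks separately. The $x$-blocks are real symmetric
matrices, since $K_D$ does not depend on $\operatorname{Im}x.$

{\it Step 1: the covariance matrix.} We use real linear coordinates
$(u,t)\in\RR\times\RR^k$ for $\re x$ in (\ref{mean}), defined by
$$-2\lambda\cdot\re x=u\sqrt N|\lambda|+t_1\lambda_1+\dots+t_k\lambda_k.$$
Fix $j.$ Let $\la\cdot\ra_{u,t,\beta}$ and $\Cov_{u,t,\beta}$ be the
mean value and the covariance with respect to the measure
$$e^{uU+t_1\lambda_1+\dots+t_k\lambda_k}(1+\beta a_j)\,d\nu,$$
divided by its total mass. We omit $\beta$ if it is $0.$ The parameters
$u,t,\beta$ are allowed to vary in a small complex neighborhood of
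$0,$ independent of $N.$ All the remainders below are then holomorphic
in the parameters and uniformly small, so the expansions may be
differentiated.

By (\ref{lim}), the new mass of $Q_l,$ $l\ge1,$ is $(\omega_l+o(1))p,$
where
$$\omega_l=\exp\Big(t_l-\frac{v_0-v_1}2u^2\Big)\,
\frac{1+\beta a_{jl}}{1+\beta a_{j0}}.$$
Consider the vector $Y=(U,\lambda_1/\sqrt p,\dots,\lambda_k/\sqrt p).$
For $l\ge1$ we have $\lambda_l=1+U/\sqrt N-|\Lambda|/N$ on $Q_l,$ and
$\lambda_l=\Lambda_l/N$ on the other $Q_\mu.$ Hence the mean value of
$Y_l^2$ tends to $\omega_l,$ while the mean values of $Y_l,$ $UY_l$
and $Y_lY_\mu,$ $\mu\neq l,$ tend to $0.$ The variance of $U$ tends to
$v_0.$ Therefore,
\begin{equation}\label{cov}
\Cov_{u,t,\beta}Y\to\operatorname{diag}(v_0,\omega_1,\dots,\omega_k).
\end{equation}
Note that $\det\Cov_{u,t,\beta}\lambda$ and $\det\Cov_{u,t,\beta}Y$
differ by a factor independent of the parameters.

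{\it Step 2: the $x$-directions.} Here $\beta=0.$ By (\ref{mean}), the
blocks of the metric on $\{y=0\}$ are $\Cov_{u,t}\lambda$ and
$\operatorname{diag}(\la a_j\ra_{u,t}).$ So
$$\Theta(u,t):=\log\det g=\log\det\Cov_{u,t}\lambda
+\sum_{j=1}^m\log\la a_j\ra_{u,t}.$$
The sum has about $(M+1)N$ terms, so we need each of them up to
$o(1/N).$ On $Q_0$ Taylor's formula gives
$$a_j=a_{j0}+\frac{a_j'U}{\sqrt N}
+\frac{a_j''U^2/2+\ell_j(\Lambda)}{N}
+O\Big(\frac{(1+|U|+|\Lambda|)^3}{N^{3/2}}\Big).$$
Here $\ell_j$ is linear, and $a_j',a_j''$ are the derivatives at $s=1$
of $a(s\varphi_0)$ or $a(s\vartheta_0).$ With respect to the normalized
density $e^{uU}\rho_0,$ the variable $U$ is Gaussian with mean $v_0u$
and variance $v_0,$ and it is independent of $\Lambda.$ Thus
$\Cov(U,U^3)=3v_0^2+3v_0^3u^2,$ and $\Cov(U,U\alpha(\Lambda))$ is a
constant. By (\ref{fine}), the conditional mean of $U$ on $Q_0$ is
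$$v_0u+\frac{\mathrm{const}+3\kappa_0v_0^3u^2}{\sqrt N}
+O\Big(\frac{\log N}N\Big).$$
Adding the contributions of $Q_1,\dots,Q_k,$ we obtain
$$\la a_j\ra_{u,t}=a_{j0}+\frac{a_j'v_0u}{\sqrt N}
+\frac1N\Big(\mathrm{const}+A_ju^2
+\frac1k\sum_{l=1}^k\omega_l(a_{jl}-a_{j0})+o(1)\Big),$$
where $A_j=3\kappa_0v_0^3a_j'+v_0^2a_j''/2$ does not depend on $k.$
Take logarithms and sum over $j.$ By (\ref{sums}) and (\ref{cov}), up
to an affine function of $(u,t)$ depending on $N,$
$$\Theta(u,t)=\Big(C_2-\frac{k(v_0-v_1)}2\Big)u^2
-\frac bk\sum_{l=1}^k\omega_l+o(1).$$
Consequently, the Hessian of $-\Theta$ at $0$ converges to the
quadratic form
$$\big((k-b)(v_0-v_1)-2C_2\big)u^2+\frac bk|t|^2.$$
The Ricci curvature in the direction $(u,t)$ is the quotient of this
Hessian by that of $\log K_D.$ By (\ref{cov}), the latter equals
$$\Var\Big(uU+\sum_{l=1}^kt_l\lambda_l\Big)
=(1+o(1))\Big(v_0u^2+\frac{|t|^2}{kN}\Big).$$
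Let $k>A$ be so large that $(k-b)(v_0-v_1)-2C_2>2Av_0.$ Then, for
large $N,$ we have $\Ric_D(z_T;X)>A$ in all $x$-directions. Moreover,
$\Ric_D(z_T;X)=(b+o(1))N$ uniformly on the $k$-dimensional complex
subspace given by $u=0.$ Since $n/N\to M+1,$ the second assertion of
the theorem holds with $c=b/(2M+2).$

{\it Step 3: the $y$-directions.} Fix $j$ and move from $z_T$ in the
variable $y_j=\zeta$ only. Put
$q=K_{\phi_{j,\lambda}}(\zeta)/K_{\phi_{j,\lambda}}(0).$ Then
$q=1+O(|\zeta|^2),$ and $\partial\bar\partial q=a_j$ at $\zeta=0.$ The
determinant of a positive definite matrix is at most the product of
the determinants of its diagonal blocks. So (\ref{mean}) gives
$$\log\det g\le\log\det\Cov^q\lambda
+\sum_{\mu\ne j}\log\frac{\la qa_\mu\ra}{\la q\ra}
+\log\partial\bar\partial\log\la q\ra,$$
where $\Cov^q$ refers to the measure $q\,d\nu/\la q\ra.$ Equality holds
at $\zeta=0.$ Hence the inequality remains true after applying
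$\partial\bar\partial$ at this point. We estimate the three resulting
terms.

The first one is the derivative of $\log\det\Cov_{0,0,\beta}\lambda$ at
$\beta=0.$ By (\ref{cov}) and (\ref{sums}), it tends to
$$\sum_{l=1}^k(a_{jl}-a_{j0})\le-ka_{j0}\min\{b_1,b_2\}.$$

The second one is $\sum_{\mu\ne j}\Cov(a_\mu,a_j)/\la a_\mu\ra.$ We
have $\la a_\mu\ra\to a_{\mu0}$ and
$$N\Var a_\mu\le N\la(a_\mu-a_{\mu0})^2\ra\to
v_0(a_\mu')^2+\frac1k\sum_{l=1}^k(a_{\mu l}-a_{\mu0})^2.$$
The limit is bounded independently of $k.$ Since $m/N\to M+1,$ the
Cauchy--Schwarz inequality shows that the second term is at most $C_3$
for large $N.$

The third term is expressed through the mean values of the derivatives
of $q$ at $0$ up to order four. These mean values tend to the values at
$\lambda=e_0,$ which depend only on $\varphi_0$ or $\vartheta_0.$ So
the third term is at most $C_4$ for large $N.$

Dividing by the metric coefficient $\la a_j\ra,$ we get
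$$\liminf_{N\to\infty}\Ric_D\Big(z_T;\frac\partial{\partial y_j}\Big)
\ge k\min\{b_1,b_2\}-\frac{C_3+C_4}{a_{j0}}$$
uniformly in $j.$ Since $a_{j0}$ equals $a(\varphi_0)$ or
$a(\vartheta_0),$ the right-hand side exceeds $A$ if $k$ is large
enough. Together with Step 2, this completes the proof.
\end{proof}

\noindent{\bf Remarks.} (a) The zero of $F$ is essential in the proof
of Proposition \ref{conc}. If $1/F$ is bounded, then the integral in
(\ref{beta}) is the value of $z^4/F$ at the origin, so it vanishes.

(b) The proofs give no explicit values for the constant $c$ or for the
dimensions. We do not know whether $\Ric_G<0$ for all bounded convex
domains $G\subset\CC^2.$ Nor do we know whether the scalar curvature
of convex domains in $\CC^n$ can be of order $n^2,$ the largest order
permitted by (\ref{kob}).

\end{document}
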